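\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Coll}{\mathrm{Col}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Outward compactness and closure points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, L\"ucke and M\"uller characterized measurable, strong, supercompact, $\omega_1$-strongly compact and extendible cardinals, as well as Vop\v{e}nka's Principle and ``$\Ord$ is Woodin'', through outward compactness properties of strong logics. We give a shorter proof of these characterizations. The embeddings provided by compactness come with little information about their critical points, and the original proof makes up for this with five separate arguments. We replace all five by one observation on closure points of functions.
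\end{abstract}

\maketitle

\section{Introduction}

Many large cardinal axioms say that some strong logic retains part of the compactness of first-order logic. The model for such results is a theorem of Magidor on second-order logic $\LL^2$. Call a theory \emph{${<}\kappa$-satisfiable} if each of its subsets of size less than $\kappa$ has a model, and call $\kappa$ a \emph{strong compactness cardinal} for a logic if all such theories have models.

\begin{theorem}[Magidor \cite{Magidor}]\label{thm:Magidor}
The strong compactness cardinals for $\LL^2$ are exactly the cardinals that lie at or above an extendible cardinal.
\end{theorem}

Holy, L\"ucke and M\"uller \cite{HLM} reach weaker large cardinals with the same logic by asking more of the theory.\footnote{For characterizations through omitting types or Henkin models, see \cite{Boney} and \cite{BO}.} Its small subsets must have models in all outer models that are close to $V$, where a formula $\Psi$ specifies what ``close'' means. The resulting property is called \emph{$\Psi$-outward compactness}. We reprove their main results, which are Theorems 3.5, 1.7 and 1.8 of \cite{HLM}. The terminology is theirs and is recalled in the following sections.

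\begin{theorem}[\cite{HLM}]\label{thm:main}
Let $\Psi$ be an $\LL^2$-measure of closeness. An infinite cardinal $\kappa$ is a $\Psi$-outward compactness cardinal for $\LL^2$ if and only if it is $\Psi$-large. Moreover:
\begin{enumerate}
\item For $\Psi=\Psi_{ms},\Psi_{str},\Psi_{sc},\Psi_{ext}$, this happens if and only if some $\mu\leq\kappa$ is, respectively, measurable, strong, supercompact, extendible.
\item For $\Psi=\Psi_{stc}$, this happens if and only if $\kappa$ is $\omega_1$-strongly compact.
\end{enumerate}
\end{theorem}

The second result extends Makowsky's characterization \cite{Makowsky} of Vop\v{e}nka's Principle through strong compactness cardinals for abstract logics.

\begin{theorem}[\cite{HLM}]\label{thm:global}
Over $\ZFC$, the schemes in each of the following groups are equivalent.
\begin{enumerate}
\item
\begin{enumerate}
\item Vop\v{e}nka's Principle.
\item For all $n$, all abstract logics have $\ZFC_n$-$\Psi_{ext}$-outward compactness cardinals.
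\item For all $n$, all abstract logics with simple formulas have $\ZFC_n$-$\Psi_{sc}$-outward compactness cardinals.
\end{enumerate}
\item
\begin{enumerate}
\item $\Ord$ is Woodin.
\item For all $n$, all abstract logics with simple formulas have $\ZFC_n$-$\Psi_{str}$-outward compactness cardinals.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proofs have two steps. The first translates outward compactness at $\kappa$ into the existence of embeddings $j$ with $j(\kappa)$ large. Here we keep the ideas of \cite{HLM}: extenders and Shoenfield absoluteness in one direction, and an elementary diagram in the style of \cite{Magidor} in the other.

The second step extracts a large cardinal from these embeddings, whose critical points may lie below $\kappa$ and need not be moved far. In \cite{HLM}, this takes an induction on superstrong targets for strongness, a detour through $n$-huge cardinals for supercompactness, Theorem \ref{thm:Magidor} for extendibility, results of Bagaria \cite{Bagaria} for Vop\v{e}nka's Principle, and the product reflection theorem of Bagaria and Wilson \cite{BW} for ``$\Ord$ is Woodin''. We need none of these. If the desired cardinal does not exist, let $f(\alpha)$ be the level at which $\alpha$ fails to be one. The embedding $j$ leaves the values of $f$ unchanged, so Kunen's theorem forces $\mu=\crit(j)$ to be closed under $f$. Then $f(\mu)<j(\mu)$, and $j$ itself shows that $\mu$ does not fail at level $f(\mu)$.

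Closure points of such failure functions are familiar from the theory of Woodin cardinals \cite[Theorem 26.14]{Kanamori}, and we borrow the idea from there. It is also classical that Kunen's theorem lets one drop the lower bound on $j(\mu)$ from the definitions of these cardinals. The usual proof composes embeddings (see \cite[Proposition 23.15]{Kanamori}), which we do not need to do.

A further saving concerns abstract logics. The long proof of \cite[Theorem 6.11]{HLM} renames sentences into small languages and then analyzes permutations of sets of sentences. Lemma \ref{lem:pullback} uses the renamed sentences directly. It also gives a quick proof of the half of Makowsky's theorem that is needed.

We work in $\ZFC$, and all classes are definable. The theory $\ZFC_n$ is $\ZFC$ with separation and replacement limited to $\Sigma_n$-formulas, and $\ZFC^*=\ZFC_2$. The latter suffices to construct the sets $V_\alpha$ and the satisfaction relation of $\LL^2$. Beyond basic facts on large cardinals, we use the following results.
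\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Kunen} (Kunen; \cite[Corollary 23.14]{Kanamori}) The only elementary embedding of a set $V_{\gamma+2}$ into itself is the identity.
\item\label{F:Shoenfield} (L\'evy, Shoenfield; \cite[Theorem 25.20 and Lemma 25.25]{Jech}) If $W$ is an inner model of $\ZFC$, then $\Sigma_1$-formulas with parameters in $H_{\omega_1}^W$ are absolute between $W$ and $V$.
\item\label{F:iterate} (\cite[Corollary 19.7]{Kanamori}) If $\mu$ is measurable and $\lambda$ is an ordinal, then some iterated ultrapower $j:V\to M$ satisfies $j(\mu)>\lambda$.
\item\label{F:BM} (Bagaria and Magidor \cite[Theorem 4.7]{BM}) A cardinal $\kappa>\omega_1$ is $\omega_1$-strongly compact if and only if $\pow_\kappa(\lambda)$ carries a countably complete fine ultrafilter for every cardinal $\lambda>\kappa$.
\end{enumerate}

\section{$\Psi$-large cardinals and their critical points}

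We begin with the framework of \cite{HLM}.

\begin{definition}\label{def:closeness}
Call $\langle N,M,\lambda,\kappa,\eta\rangle$ \emph{suitable} if $M\subseteq N$ are transitive sets of the same limit ordinal height, both are closed under pairs, products and intersections, $\lambda<\kappa<\eta$ are limit ordinals in $M$, and $N$ regards $\lambda$ as a cardinal. A formula $\Psi$ is a \emph{measure of closeness} if, provably in $\ZFC$:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\Psi$ holds only of suitable tuples.
\item\label{B} $\Psi$ holds of all suitable tuples of the form $\langle V_\theta,V_\theta,\lambda,\kappa,\eta\rangle$.
\item\label{C} The truth value of $\Psi$ on a suitable tuple $\langle N,M,\lambda,\kappa,\eta\rangle$ does not change if $N$ and $M$ are intersected with $V_\theta$, for a limit ordinal $\theta\in M$ above $\eta$.
\end{enumerate}
\end{definition}

The formula $\Psi_{ms}$ just expresses suitability. The other four formulas each add one requirement:
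\begin{itemize}
\item $\Psi_{str}$: $N\cap V_\lambda\subseteq M$.
\item $\Psi_{sc}$: $N\cap{}^\lambda\eta\subseteq M$.
\item $\Psi_{ext}$: $N\cap V_\eta\subseteq M$.
\item $\Psi_{stc}$: each $d\in N\cap\pow(\eta)$ into which $\lambda$ does not inject in $N$ is a subset of some $c\in M\cap\pow(\eta)$ into which $\kappa$ does not inject in $M$.
\end{itemize}
These requirements only concern sets of rank below $\eta+\omega$, and they are trivial for $M=N=V_\theta$. So all five formulas are measures of closeness.

\begin{definition}
A cardinal $\kappa$ is \emph{$\Psi$-large} if, given limit ordinals $\theta>\eta>\kappa$, one can find arbitrarily large cardinals $\lambda$ and elementary embeddings $i:V_{\theta+1}\to K$ into transitive sets with $i(\kappa)>\lambda$ and $\Psi(V_{i(\theta)},K\cap V_{i(\theta)},\lambda,i(\kappa),i(\eta))$.
\end{definition}

It is more convenient to work with embeddings of $V$. Below, $j:V\to M$ always denotes an elementary embedding into an inner model. For a measure of closeness $\Psi$, we call $j$ \emph{$\Psi$-close at $(\lambda,\kappa,\eta)$} if
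\[\Psi(V_\vartheta,V_\vartheta^M,\lambda,j(\kappa),j(\eta))\]
holds for some limit ordinal $\vartheta>j(\eta)$. By \ref{A}, $\lambda$ is then a cardinal below $j(\kappa)$. By \ref{C}, the statement then holds for all such $\vartheta$. Such embeddings come from the usual extender construction (cf.\ \cite[\S26]{Kanamori}), which we include for completeness.

\begin{lemma}\label{lem:extend}
Let $\alpha$ be a limit ordinal, let $\theta\geq|V_\alpha|^+$, and let $i:V_\theta\to K$ be elementary with $K$ transitive. Then some $j:V\to M$ agrees with $i$ on $V_{\alpha+1}$ and satisfies $V^M_{j(\alpha)}=K\cap V_{i(\alpha)}$.
\end{lemma}

\begin{proof}
Consider the pairs $(f,a)$, where $f$ is a function on $V_\alpha$ and $a\in i(V_\alpha)$. Let
\[(f,a)\in^*(g,b)\iff\langle a,b\rangle\in i(\Set{\langle x,y\rangle\in V_\alpha^2}{f(x)\in g(y)}),\]
and define $=^*$ likewise. Since $V_\alpha$ is closed under finite tuples, \L o\'s's theorem holds by its usual proof. Up to $=^*$, every predecessor of $(f,a)$ has the form $(g,b)$ with $\ran(g)\subseteq\bigcup\ran(f)\cup\{\emptyset\}$, so $\in^*$ is set-like.

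Suppose that $(f_{n+1},a_{n+1})\in^*(f_n,a_n)$ for all $n<\omega$. Let $h_n(x)$ be the position of the rank of $f_n(x)$ among the ranks of all the $f_m(y)$. Then $h_n\in V_\theta$, and the ordinals $i(h_n)(a_n)$ decrease, which is absurd. So we may collapse the ultrapower and obtain $j:V\to M$.

By $\in^*$-induction, $(f,a)$ collapses to $i(f)(a)$ whenever $\ran(f)\subseteq V_{\alpha+1}$. Here we use that every $b\in i(V_\alpha)$ equals $i(\mathrm{id})(b)$. Taking $f$ constant shows that $j$ and $i$ agree on $V_{\alpha+1}$. Finally, $j(V_\alpha)=i(V_\alpha)=K\cap V_{i(\alpha)}$ by the absoluteness of ranks.
\end{proof}

\begin{corollary}\label{cor:close}
Let $\Psi$ be a measure of closeness. Then $\kappa$ is $\Psi$-large if and only if, for each limit ordinal $\eta>\kappa$, there are embeddings that are $\Psi$-close at $(\lambda,\kappa,\eta)$ for arbitrarily large $\lambda$.
\end{corollary}

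\begin{proof}
From left to right, use Lemma \ref{lem:extend} with $\alpha=\eta+\omega$, together with \ref{C}. From right to left, restrict the embeddings to $V_{\theta+1}$.
\end{proof}

The next lemma is our only tool for controlling critical points.

\begin{lemma}\label{lem:closure}
Let $j:V\to M$ have critical point $\mu\leq\kappa$, and let $f:\kappa+1\to\Ord$. Assume that $j(f)(\alpha)=f(\alpha)$ and $V_{f(\alpha)+2}\subseteq M$ for all $\alpha\leq\mu$. Then $f[\mu]\subseteq\mu$ and $f(\mu)<j(\mu)$.
\end{lemma}

\begin{proof}
If $\alpha<\mu$, then $j(f(\alpha))=j(f)(\alpha)=f(\alpha)$. So $j$ embeds $V_{f(\alpha)+2}$ elementarily into itself, and \ref{F:Kunen} gives $f(\alpha)<\mu$. Thus $\mu$ is closed under $f$. By elementarity, $j(\mu)$ is closed under $j(f)$, and hence $f(\mu)=j(f)(\mu)<j(\mu)$.
\end{proof}

\subsection{Strong, supercompact and extendible cardinals}

We first note the following.
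\begin{equation}\label{eq:sc}
\parbox{0.85\textwidth}{If $\eta=\beth_\eta\leq\lambda$ and $j:V\to M$ is $\Psi_{sc}$-close at $(\lambda,\kappa,\eta)$, then $V_\eta\subseteq M$, and $j{\restriction}x\in M$ for all $x\in V_\eta$.}
\end{equation}
Indeed, ${}^\lambda j(\eta)\subseteq M$ puts $j{\restriction}\eta$ and all subsets of $\eta$ into $M$, and such subsets code all elements of $V_\eta$. If $e\in V_\eta$ is a bijection from an ordinal onto $x$, then $j{\restriction}x=j(e)\circ(j{\restriction}\eta)\circ e^{-1}$.

\begin{lemma}\label{lem:three}
For $\Psi=\Psi_{str},\Psi_{sc},\Psi_{ext}$, a cardinal $\kappa$ is $\Psi$-large if and only if some $\mu\leq\kappa$ is, respectively, strong, supercompact, extendible.
\end{lemma}

\begin{proof}
Given such a $\mu$, use its defining embeddings with $j(\mu)>\lambda$. In the first two cases they are $\Psi$-close at $(\lambda,\kappa,\eta)$. In the third, their restrictions to $V_{\theta+1}$ witness $\Psi$-largeness.

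For the converse, let a \emph{$\gamma$-witness for $\alpha$} be an elementary embedding $k:V_\gamma\to K$, given together with its transitive target $K$, such that $\crit(k)=\alpha$, $k(\alpha)>\gamma$ and, in the three respective cases,
\[V_\gamma\subseteq K,\qquad k[\delta]\in K\text{ for all }\delta<\gamma,\qquad K=V_\beta\text{ for some }\beta.\]
If $\alpha$ has $\gamma$-witnesses for all $\gamma>\alpha$, then it has the large cardinal property in question. For strongness, apply Lemma \ref{lem:extend}. For supercompactness, a $(\delta+\omega)$-witness yields the normal fine measure $\Set{X\subseteq\pow_\alpha(\delta)}{k[\delta]\in k(X)}$. For extendibility, this is the definition.

So assume, towards a contradiction, that $\kappa$ is $\Psi$-large and that for each $\alpha\leq\kappa$ there is a least $f(\alpha)>\alpha$ such that $\alpha$ has no $f(\alpha)$-witness. Choose $\eta=\beth_\eta$ such that $V_\eta$ contains $f$, and contains a $\gamma$-witness for $\alpha$ whenever $\alpha\leq\kappa$ and $\alpha<\gamma<f(\alpha)$. Let $j:V\to M$ be $\Psi$-close at $(\lambda,\kappa,\eta)$ for some $\lambda>\eta$. In all three cases, $V_\eta\subseteq M$.

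\begin{claim*}
$j(f)(\alpha)=f(\alpha)$ for all $\alpha\leq\kappa$.
\end{claim*}

\begin{proof}[Proof of the Claim]
By elementarity, $j(f)(\alpha)$ is the least $\gamma>\alpha$ such that $M$ sees no $\gamma$-witness for $\alpha$ in $V^M_{j(\eta)}$. For $\gamma<\eta$, the model $M$ is right about which elements of $V^M_{j(\eta)}$ are $\gamma$-witnesses, since $V_\gamma\in M$ and, in the third case, $V^M_{j(\eta)}=V_{j(\eta)}$. Now $V_\eta$ supplies witnesses for $\alpha<\gamma<f(\alpha)$, and there are none for $\gamma=f(\alpha)$.
\end{proof}

Let $\mu=\crit(j)\leq\kappa$ and $\gamma=f(\mu)$. By Lemma \ref{lem:closure}, $j(\mu)>\gamma$. Hence the closeness of $j$ makes $j{\restriction}V_\gamma:V_\gamma\to V^M_{j(\gamma)}$ a $\gamma$-witness for $\mu$, contrary to the definition of $f$.
\end{proof}

\subsection{Measurable and $\omega_1$-strongly compact cardinals}

These two cases need no control of the critical point, and we argue as in \cite{HLM}.

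\begin{lemma}\label{lem:two}
A cardinal $\kappa$ is $\Psi_{ms}$-large if and only if some $\mu\leq\kappa$ is measurable. It is $\Psi_{stc}$-large if and only if it is $\omega_1$-strongly compact.
\end{lemma}

\begin{proof}
We use Corollary \ref{cor:close}. If $j(\kappa)>\kappa$, then $\crit(j)\leq\kappa$ is measurable. Together with \ref{F:iterate}, this proves the first statement.

Let $j:V\to M$ be the ultrapower by a countably complete fine ultrafilter on $\pow_\kappa(\lambda)$. Any set $\Set{[g_\gamma]}{\gamma<\lambda}$ is covered by $[a\mapsto\Set{g_\gamma(a)}{\gamma\in a}]$, which has size less than $j(\kappa)$ in $M$. Applied to the set $\lambda$, this gives $j(\kappa)>\lambda$. So $j$ is $\Psi_{stc}$-close at $(\lambda,\kappa,\eta)$ for every limit ordinal $\eta>\kappa$. Conversely, if $j$ is $\Psi_{stc}$-close at $(\lambda,\kappa,\eta)$ with $\lambda>\eta$, then $j[\eta]\subseteq c$ for some $c\in j(\pow_\kappa(\eta))$. Then $\Set{X\subseteq\pow_\kappa(\eta)}{c\in j(X)}$ is a countably complete fine ultrafilter. Now apply \ref{F:BM}.
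\end{proof}

\section{Characterizations through $\LL^2$}

We now connect $\Psi$-largeness with compactness. This requires closeness to be expressible in $\LL^2$.

\begin{definition}\label{def:L2measure}
A measure of closeness $\Psi$ is an \emph{$\LL^2$-measure of closeness} if it is $\Delta_1$ both over $\ZFC^*$ and over $\ZFC^-$, and there is an $\LL^2$-formula $\Psi^*$ such that, provably in $\ZFC^*$,
\[\Psi(V_\theta,M,\lambda,\kappa,\eta)\iff\langle M,\in\rangle\models\Psi^*(\lambda,\kappa,\eta)\]
for all limit ordinals $\lambda<\kappa<\eta<\theta$ and all transitive $M$ with $\theta\subseteq M\subseteq V_\theta$.
\end{definition}

\begin{proposition}\label{prop:five}
The five formulas of the previous section are $\LL^2$-measures of closeness.
\end{proposition}

\begin{proof}
They are $\Delta_0$ apart from references to the rank function, which is $\Delta_1$. Let $M$ be as in the definition. Its closure under pairs, products and intersections is a first-order property of $M$. Given this closure, all functions between subsets of $\theta$ are subsets of $M$, and so is the rank function on $M$. Second-order quantifiers over $M$ can therefore define ranks and express $\Psi_{ms}$, $\Psi_{sc}$ and $\Psi_{stc}$. For $\Psi_{str}$ and $\Psi_{ext}$, note that, by induction on rank, $V_\alpha\subseteq M$ holds if and only if every subset of $M$ of rank less than $\alpha$ is an element of $M$.
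\end{proof}

An \emph{outer $F$-model} of a transitive set $X$ is a transitive model $N\supseteq X$ of the theory $F$ that has the same ordinals as $X$.

\begin{definition}\label{def:outward}
A limit ordinal $\eta>\kappa$ witnesses that an $\LL^2$-theory $T$ is \emph{$\Psi$-outward satisfiable at $\kappa$} if, for all infinite cardinals $\lambda<\kappa$ and $\vartheta>\eta$ with $T\in H_\vartheta$, the collapse $\Coll(\omega,\vartheta)$ forces:
\begin{quote}
Every outer $\ZFC^*$-model $N$ of $V_\vartheta^V$ with $\Psi(N,V_\vartheta^V,\lambda,\kappa,\eta)$ thinks that $T$ is ${<}\lambda$-satisfiable.
\end{quote}
We call $\kappa$ a \emph{$\Psi$-outward compactness cardinal for $\LL^2$} if every theory with such a witness has a model.
\end{definition}

Each direction of the first part of Theorem \ref{thm:main} rests on one lemma. Both lemmas will be used again in Section \ref{sec:abstract}.

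\begin{lemma}\label{lem:absolute}
Let $M$ be an inner model of $\ZFC$ and let $\vartheta=\beth_\vartheta$. If $\Coll(\omega,\vartheta)$ forces over $M$ a $\Pi_1$-statement with parameters in $V^M_{\vartheta+1}$, then this statement is true in $V$.
\end{lemma}

\begin{proof}
Let $G$ be generic over $V$. Each element of $V_\vartheta^M$ has size less than $\vartheta$ in $V$, and hence in $M$. So the parameters are hereditarily countable in $M[G]$. The statement passes from $M[G]$ up to $V[G]$ by \ref{F:Shoenfield}, and then down to $V$ because it is $\Pi_1$.
\end{proof}

Fix an $\LL^2$-measure of closeness $\Psi$, infinite cardinals $\kappa$ and $\zeta$, and a limit ordinal $\eta>\kappa$. Set $\alpha=\eta+\omega$ and $\theta=|V_\alpha|^+$. Let $T_{\kappa,\eta,\zeta}$ be the following theory in the symbols $\in$, $b$, $c_x$ for $x\in V_\theta$, and $d_\gamma$ for $\gamma<\zeta$:
\begin{itemize}
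\item the elementary diagram of $V_\theta$, and ``$\in$ is well-founded'';
\item ``$b$ is a limit ordinal below $c_\kappa$'' and $\Psi^*(b,c_\kappa,c_\eta)$;
\item ``$d_\beta$ and $d_\gamma$ are distinct elements of $b$'', for all $\beta<\gamma<\zeta$.
\end{itemize}

\begin{lemma}\label{lem:theory}
Let $T=T_{\kappa,\eta,\zeta}$.
\begin{enumerate}
\item If $\lambda$, $\vartheta$ and $N$ are as in Definition \ref{def:outward}, then, in $N$, every subset of $T$ of size less than $\lambda$ has a model that expands $\langle V_\theta^V,\in\rangle$ and interprets each $c_x$ as $x$ and $b$ as $\lambda$.
\item If $K$ is a transitive model of $T$, then $b^K\geq\zeta$, and some $j:V\to M$ is $\Psi$-close at $(b^K,\kappa,\eta)$ and satisfies $j(x)=c_x^K$ for all $x\in V_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $T\in H_\vartheta$, we have $\theta<\vartheta$. By \ref{C}, the statement $\Psi(V_\theta^N,V_\theta^V,\lambda,\kappa,\eta)$ holds in the generic extension. Being $\Delta_1$, it also holds in $N$. So $N$ thinks that $\langle V_\theta^V,\in\rangle\models\Psi^*(\lambda,\kappa,\eta)$. It remains to interpret, in $N$, the constants $d_\gamma$ that occur in the given subset by distinct ordinals below $\lambda$, and the others arbitrarily.

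(2) The map $i(x)=c_x^K$ embeds $V_\theta$ elementarily into $K$. Hence $\theta'=K\cap\Ord$ is a limit ordinal and $K\subseteq V_{\theta'}$. The choice of $\Psi^*$ gives $\Psi(V_{\theta'},K,b^K,i(\kappa),i(\eta))$. By \ref{C}, the embedding $j$ from Lemma \ref{lem:extend} is as required. The constants $d_\gamma$ ensure that $b^K\geq\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be a $\Psi$-outward compactness cardinal. By Lemma \ref{lem:theory}(1), every theory $T_{\kappa,\eta,\zeta}$ has a model, which we may take to be transitive. By Lemma \ref{lem:theory}(2) and Corollary \ref{cor:close}, $\kappa$ is $\Psi$-large.

Conversely, let $\kappa$ be $\Psi$-large, and let $\eta$ witness that $T$ is $\Psi$-outward satisfiable at $\kappa$. Take $j:V\to M$ that is $\Psi$-close at $(\lambda,\kappa,\eta)$ for some $\lambda>|T|$. By reflection, choose $\vartheta=\beth_\vartheta>j(\eta)$ with $j(T)\in V_\vartheta\models\ZFC^*$. By elementarity, $\Coll(\omega,\vartheta)$ forces over $M$ that every outer $\ZFC^*$-model $N$ of $V_\vartheta^M$ with $\Psi(N,V_\vartheta^M,\lambda,j(\kappa),j(\eta))$ thinks that $j(T)$ is ${<}\lambda$-satisfiable. This statement is $\Pi_1$, so it is true in $V$ by Lemma \ref{lem:absolute}. Applying it to $N=V_\vartheta$, we see that $j[T]$ has a model in $V_\vartheta$, and $V_\vartheta$ is correct about second-order truth. Sentences are finite, so $j[T]$ is just $T$ with each symbol $s$ renamed to $j(s)$. Hence $T$ has a model.

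The remaining assertions now follow from Proposition \ref{prop:five} and Lemmas \ref{lem:three} and \ref{lem:two}.
\end{proof}

\section{Vop\v{e}nka's Principle and ``$\Ord$ is Woodin''}

\emph{Vop\v{e}nka's Principle} says that in every proper class of structures for a common language, some member embeds elementarily into a different one. A cardinal $\mu$ is \emph{$\gamma$-strong for} a class $A$ if some $j:V\to M$ with critical point $\mu$ satisfies $j(\mu)>\gamma$, $V_\gamma\subseteq M$ and $j(A\cap V_\mu)\cap V_\gamma=A\cap V_\gamma$. This property is first-order by Lemma \ref{lem:extend}. The cardinal is \emph{strong for $A$} if this holds for all $\gamma$, and ``\emph{$\Ord$ is Woodin}'' says that every class has such a cardinal. In both schemes, classes may be defined with parameters.

We use the following variant of \cite[Definition 5.1]{HLM}.

\begin{definition}
Let $A$ be a class defined without parameters, and write $A^M$ for the class with the same definition in $M$. Then $\kappa$ is \emph{$\Psi$-large for $A$} if, for each limit ordinal $\eta>\kappa$, there are arbitrarily large $\lambda$ and embeddings $j:V\to M$ that are $\Psi$-close at $(\lambda,\kappa,\eta)$ and satisfy $A^M\cap V_\lambda=A\cap V_\lambda$.
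\end{definition}

\begin{lemma}\label{lem:principles}
Assume that for every class $A$ defined without parameters, some cardinal is $\Psi$-large for $A$.
\begin{enumerate}
\item If $\Psi=\Psi_{str}$, then $\Ord$ is Woodin.
\item If $\Psi=\Psi_{sc}$, then Vop\v{e}nka's Principle holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a formula $a(x,z)$ and let $A_z=\Set{x}{a(x,z)}$. Call $z$ \emph{bad} if $A_z$ is a counterexample to the principle in question, and assume that some $z$ is bad. Let $\rho$ be least such that $V_\rho$ contains a bad $z$ and, in case (2), the language of $A_z$. Fix such a $z$.

In case (1), let $f(\alpha)$ be the least $\gamma>\rho$ such that $\alpha$ is not $\gamma$-strong for any $A_y$ with $y\in V_\rho$ bad. In case (2), let $f(\alpha)=\rho$ for all ordinals $\alpha$. The class function $f$ is definable without parameters. Let $\kappa$ be $\Psi$-large for the disjoint union of $f$ and $\Set{\langle x,y\rangle}{a(x,y)}$.

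Take $\eta=\beth_\eta$ above $\kappa$ and above $f(\alpha)$ for all $\alpha\leq\kappa$. In case (2), also make sure that $V_\eta$ contains some $B\in A_z$ of rank at least $\kappa$. Let $j:V\to M$ be given by the choice of $\kappa$, for this $\eta$ and some $\lambda>\eta$. Then $V_\eta\subseteq M$, and $M$ computes $f(\alpha)$ correctly for $\alpha\leq\kappa$. So Lemma \ref{lem:closure} applies to $f{\restriction}(\kappa+1)$ and $\mu=\crit(j)$. It gives
\[\rho\leq f(0)<\mu\quad\text{and}\quad f(\mu)<j(\mu).\]
In particular, $j$ fixes $V_\rho$ pointwise, and so $j(z)=z$. Moreover, $A_z^M\cap V_\eta=A_z\cap V_\eta$.

In case (1), this means that $j$ witnesses that $\mu$ is $f(\mu)$-strong for $A_z$, contrary to the definition of $f$.

In case (2), both $B$ and $j(B)$ belong to $A_z^M$. They are distinct, since $j(B)$ has rank at least $j(\kappa)>\eta$. As $j$ fixes their language pointwise, it restricts to an elementary embedding of $B$ into $j(B)$. By \eqref{eq:sc}, this restriction lies in $M$. So $z=j(z)$ is not bad in $M$, contrary to elementarity.
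\end{proof}

\section{Outward compactness for abstract logics}\label{sec:abstract}

A \emph{language} is a set of symbols, each of which carries its kind and arity.\footnote{In \cite{HLM}, kinds and arities are recorded in the language instead. In that format, renamings and theories are understood to come with their languages, and the arguments below are unchanged.} A \emph{renaming} $r:\sigma\to\tau$ is a bijection of languages that preserves both. It turns each $\sigma$-structure $\mathfrak A$ into a $\tau$-structure $r^*(\mathfrak A)$.

\begin{definition}
An \emph{abstract logic} $\LL$ assigns a set $\LL(\tau)$ of sentences to each language $\tau$, and has a satisfaction relation between $\tau$-structures and these sentences, subject to the following conditions.
\begin{enumerate}
\item If $\sigma\subseteq\tau$, then $\LL(\sigma)\subseteq\LL(\tau)$, and a $\tau$-structure satisfies the same sentences of $\LL(\sigma)$ as its $\sigma$-reduct. Isomorphic structures satisfy the same sentences.
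\item For each renaming $r:\sigma\to\tau$, there is a unique bijection $r_*:\LL(\sigma)\to\LL(\tau)$ such that $\mathfrak A\models\chi$ is always equivalent to $r^*(\mathfrak A)\models r_*(\chi)$.
\item There is a least cardinal $o$, the \emph{occurrence number}, such that each element of any $\LL(\tau)$ lies in $\LL(\sigma)$ for some $\sigma\subseteq\tau$ of size less than $o$.
\end{enumerate}
The logic has \emph{simple formulas} if there are a $\Sigma_1$-formula $\varphi$ and a set $p$ such that, for every renaming $r$ between languages of size less than $o$, the graph of $r_*$ is $\Set{\langle\chi,\psi\rangle}{\varphi(r,\chi,\psi,p)}$.
\end{definition}

\begin{definition}\label{def:Foutward}
Let the sentences and the satisfaction relation of $\LL$ be defined by formulas $\varphi_0$ and $\varphi_1$ with a parameter $z$. The notions \emph{$F$-$\Psi$-outward satisfiable at $\kappa$} and \emph{$F$-$\Psi$-outward compactness cardinal for $\LL$} are obtained from Definition \ref{def:outward} by considering only those $\vartheta$ with $T,z\in H_\vartheta$, and by letting $N$ range over the outer $F$-models of $V_\vartheta^V$ such that:
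\begin{enumerate}[label=(\alph*)]
\item\label{a} $\Psi(N,V_\vartheta^V,\lambda,\kappa,\eta)$ holds.
\item\label{b} Every instance of $\varphi_0$ or $\varphi_1$ with parameters in $V_\lambda^V$ that holds in $V$ also holds in $N$.
\item\label{c} In $N$, the formulas $\varphi_0$ and $\varphi_1$ with parameter $z$ define an abstract logic, and $T$ is a theory of this logic.
\end{enumerate}
Satisfiability in $N$ refers to the logic in \ref{c}.
\end{definition}

To adapt the proof of Theorem \ref{thm:main}, we have to turn a model of $j[T]$ into a model of $T$. Given $\LL$, fix a set $S$ of languages of size less than $o$ that contains a renamed copy of every language of size less than $o$. Call an ordinal $\rho>o$ \emph{adequate} if $V_\rho$ contains $S$ and all $\LL(\tau)$ for $\tau\in S$.

\begin{lemma}\label{lem:pullback}
Let $\rho$ be adequate. Let $j$ be an elementary embedding of $V$, or of $V_\alpha$ for a limit ordinal $\alpha>\rho$, into a transitive class, and assume that $j$ fixes $V_\rho$ pointwise. Let $\sigma$ and $T\subseteq\LL(\sigma)$ be in the domain of $j$. Assume that
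\begin{equation}\label{eq:commute}
j(r_*(\chi))=j(r)_*(\chi)
\end{equation}
whenever $r$ renames some $\tau\in S$ to a subset of $\sigma$, $\chi\in\LL(\tau)$ and $r_*(\chi)\in T$. If $j[T]$ has a model, then so does $T$.
\end{lemma}

\begin{proof}
Every $\psi\in T$ has the form $r_*(\chi)$ with $r$, $\tau$ and $\chi$ as above. The map $j(r)$ renames $\tau$ to a subset of $j(\sigma)$ and sends $s$ to $j(r(s))$. So $j[T]\subseteq\LL(j(\sigma))$ by \eqref{eq:commute}. Let $\mathfrak B$ be a $j(\sigma)$-structure that satisfies $j[T]$. On the same universe, define a $\sigma$-structure $\mathfrak A$ by $s^{\mathfrak A}=j(s)^{\mathfrak B}$. For $\psi=r_*(\chi)\in T$, pulling $\mathfrak A$ back along $r$ and pulling $\mathfrak B$ back along $j(r)$ give the same $\tau$-structure $\mathfrak C$. Since $\mathfrak B\models j(r)_*(\chi)$, we get $\mathfrak C\models\chi$, and therefore $\mathfrak A\models\psi$.
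\end{proof}

\begin{theorem}\label{thm:Woodin}
If $\Ord$ is Woodin, then every abstract logic $\LL$ with simple formulas has a $\ZFC_n$-$\Psi_{str}$-outward compactness cardinal, for every $n$.
\end{theorem}

\begin{proof}
Let $\varphi_0,\varphi_1,z,\varphi,p$ be as in the definitions, and take an adequate $\rho$ with $z,p\in V_\rho$. Let $A$ be the disjoint union of $\{\rho\}$ and the two ternary relations defined by $\varphi_0$ and $\varphi_1$, and let $\kappa$ be strong for $A$. For a suitable embedding $j$, the set $j(A\cap V_\kappa)$ meets the first summand. Hence so does $A\cap V_\kappa$, which means that $\rho<\kappa$.

Let $\eta$ witness that $T\subseteq\LL(\sigma)$ is $\ZFC_n$-$\Psi_{str}$-outward satisfiable at $\kappa$. Take an infinite cardinal $\lambda>|T|$, and let $j:V\to M$ witness that $\kappa$ is $\lambda$-strong for $A$. Then $M$ and $V$ agree on all instances of $\varphi_0$ and $\varphi_1$ with parameters in $V_\lambda$. Choose $\vartheta=\beth_\vartheta>j(\eta)$ such that $j(T),j(\sigma)\in V_\vartheta\models\ZFC_n$ and $V_\vartheta$ is sufficiently elementary in $V$.

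In $M$, the ordinal $j(\eta)$ witnesses the outward satisfiability of $j(T)$ at $j(\kappa)$. Consider the statement that is thereby forced for $\lambda$ and $\vartheta$. It is $\Pi_1$ if we use as a further parameter the set of instances from \ref{b} that hold in $M$. By Lemma \ref{lem:absolute}, it is true in $V$.

The model $N=V_\vartheta$ satisfies \ref{a} and \ref{b} of this statement, and the formulas define an abstract logic in it. For \ref{c}, it remains to see that $j(T)\subseteq\LL(j(\sigma))$. Given $\psi\in j(T)$, elementarity yields $\chi$ and a renaming $r$ of a language in $S$ to a subset of $j(\sigma)$ such that $M\models\varphi(r,\chi,\psi,p)$. As $\varphi$ is $\Sigma_1$, it follows that $\psi=r_*(\chi)\in\LL(j(\sigma))$. We conclude that $j[T]$ has a model in $V_\vartheta$, and hence in $V$.

Finally, let $r$ and $\chi$ be as in Lemma \ref{lem:pullback}. Applying $j$ to $\varphi(r,\chi,r_*(\chi),p)$ shows that $\varphi(j(r),\chi,j(r_*(\chi)),p)$ holds in $M$, and hence in $V$. This is \eqref{eq:commute}, so $T$ has a model.
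\end{proof}

The first assertion of the next theorem is due to Makowsky \cite{Makowsky}.

\begin{theorem}\label{thm:VP}
Assume Vop\v{e}nka's Principle. Then every abstract logic $\LL$ has a strong compactness cardinal $\lambda$. Moreover, $\lambda^+$ is a $\ZFC_n$-$\Psi_{ext}$-outward compactness cardinal for $\LL$, for every $n$.
\end{theorem}

\begin{proof}
Call $T$ \emph{critical} if it is ${<}|T|$-satisfiable but has no model. Every theory without a model has a critical subset. So if there is no strong compactness cardinal, then there are critical theories of arbitrarily large sizes $\delta$. Fix an adequate $\rho$. For each such $\delta$, let $\alpha>\rho,\delta$ be the least limit ordinal such that $V_\alpha$ contains a critical theory of size $\delta$ together with its language. Let
\[\mathfrak M_\delta=\langle V_\alpha,\in,\delta,C,R,\langle x\mid x\in V_\rho\rangle\rangle,\]
where $C$ is the set of critical theories of size $\delta$ in $V_\alpha$, and $R=\Set{\langle r,\chi,\psi\rangle\in V_\alpha}{r_*(\chi)=\psi}$. Vop\v{e}nka's Principle gives an elementary $j:\mathfrak M_\delta\to\mathfrak M_{\delta'}$ with $\delta\neq\delta'$, so $\delta<j(\delta)=\delta'$. Take $T\in C$ whose language is in $V_\alpha$. Then $j(T)$ is critical of size $\delta'$, so its subset $j[T]$ has a model. The predicate $R$ ensures \eqref{eq:commute}. By Lemma \ref{lem:pullback}, $T$ has a model, a contradiction.

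Now let $\lambda$ be an infinite strong compactness cardinal, and let $T$ be $\ZFC_n$-$\Psi_{ext}$-outward satisfiable at $\lambda^+$. If $\vartheta$ is large and $V_\vartheta$ is sufficiently elementary in $V$, then $N=V_\vartheta$ itself satisfies \ref{a}--\ref{c}. So $T$ is ${<}\lambda$-satisfiable and therefore has a model.
\end{proof}

For the converse implications, we add a single sentence to the theory of Lemma \ref{lem:theory}, following \cite[Theorem 6.12]{HLM}.

\begin{theorem}\label{thm:back}
Let $\Psi$ be an $\LL^2$-measure of closeness, and assume that every abstract logic with simple formulas has a $\ZFC^*$-$\Psi$-outward compactness cardinal. Then for every class $A$ defined without parameters, some cardinal is $\Psi$-large for $A$.
\end{theorem}

\begin{proof}
The sentences of our logic $\LL_A$ are the tuples $\langle\chi,E,e_1,\dots,e_k\rangle$, where $E$ is a binary relation symbol and the $e_i$ are distinct constant symbols. Here $\chi$ is either an $\LL^2$-formula $\chi(v_1,\dots,v_k)$ in the symbol $\in$, or a new symbol $Q$, in which case $k=2$. Such a sentence holds in a structure if its reduct to $E,e_1,\dots,e_k$ is isomorphic to some $\langle K,\in,x_1,\dots,x_k\rangle$ with $K$ transitive and
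\begin{itemize}
\item $\langle K,\in\rangle\models\chi(x_1,\dots,x_k)$, if $\chi$ is an $\LL^2$-formula;
\item $x_1\in\Ord$ and $x_2\cap V_{x_1}=A\cap V_{x_1}$, if $\chi=Q$.
\end{itemize}
Renamings act by substitution. So $\LL_A$ is defined without parameters, has occurrence number $\omega$, and has simple formulas.\footnote{For $r_*$ to be unique, distinct sentences must be inequivalent. To arrange this, fix a recursive injection $\chi\mapsto m_\chi>k$, and let the sentence also hold if the reduct is isomorphic to $\langle\{0,\dots,m_\chi\},\leq,1,\dots,k\rangle$. If all other constants denote $0$ and all other relations are full, then this structure satisfies no other sentence. The added models are ill-founded, and none of them satisfies two sentences with the same $E$ and different $\chi$. They therefore do not affect the argument.} Let $\kappa$ be a $\ZFC^*$-$\Psi$-outward compactness cardinal for it. Given $\eta$ and $\zeta$, regard $T_{\kappa,\eta,\zeta}$ as an $\LL_A$-theory, and obtain $T$ by adding $\langle Q,\in,b,c_{A\cap V_\kappa}\rangle$.

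\begin{claim*}
$T$ is $\ZFC^*$-$\Psi$-outward satisfiable at $\kappa$, with witness $\eta$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Let $\lambda$, $\vartheta$ and $N$ be as in Definition \ref{def:Foutward}. For $\beta<\lambda$, view $\langle V_{\beta+1},\in,\beta,A\cap V_\beta\rangle$ as a structure for a language in $V_\omega$. It belongs to $V_\lambda$ and satisfies the $Q$-sentence in $V$. By \ref{b}, it does so in $N$, which means that $A^N\cap V_\beta^N=A\cap V_\beta^V$. Taking the union over $\beta<\lambda$, we get $A^N\cap V_\lambda^N=(A\cap V_\kappa^V)\cap V_\lambda^N$. So, in $N$, the models from Lemma \ref{lem:theory}(1) also satisfy the added sentence.
\end{proof}

Thus $T$ has a transitive model. By Lemma \ref{lem:theory}(2), some $j:V\to M$ is $\Psi$-close at $(\lambda,\kappa,\eta)$ for some $\lambda\geq\zeta$, and the added sentence gives $j(A\cap V_\kappa)\cap V_\lambda=A\cap V_\lambda$. Since $j(\kappa)>\lambda$, the left-hand side equals $A^M\cap V_\lambda$.
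\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The implications from (1a) to (1b) and from (2a) to (2b) are Theorems \ref{thm:VP} and \ref{thm:Woodin}. Those from (1c) to (1a) and from (2b) to (2a) follow from Theorem \ref{thm:back} and Lemma \ref{lem:principles}. Finally, $\Psi_{ext}(N,M,\lambda,\kappa,\eta+\omega)$ implies $\Psi_{sc}(N,M,\lambda,\kappa,\eta)$ for limit ordinals $\eta>\kappa$. So if $\eta$ witnesses outward satisfiability for $\Psi_{sc}$, then $\eta+\omega$ witnesses it for $\Psi_{ext}$. Hence (1b) implies (1c).
\end{proof}

\section{An open question}

Let $\Psi_{gss}$ add the requirement $N\cap V_\kappa\subseteq M$ to suitability. The corresponding witnesses are superstrong embeddings with large targets. The Claim in the proof of Lemma \ref{lem:three} would need $M$ to be right about such witnesses up to rank $j(\eta)$, whereas $\Psi_{gss}$ only gives agreement up to $j(\kappa)$. Our method therefore does not settle the following question from \cite[Section 7]{HLM}.

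\begin{question}
If $\kappa$ is $\Psi_{gss}$-large, must some $\mu\leq\kappa$ be superstrong with arbitrarily large targets?
\end{question}

\end{document}
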